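\documentclass[pre,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Lop}{\mathcal{L}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Stable stripes of the ion channel density far below and far above the linear threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Charged ion channels that drift in their own electric field and bind reversibly to the cell skeleton form periodic patterns. M.~Hilt and W.~Zimmermann determined the stability of these patterns at small amplitude. Here stripes of large amplitude are treated rigorously, for slow binding-release kinetics and without excluded volume. The exact threshold for their existence is determined. If the channels carry a small fraction $\alpha$ of the membrane conductance, it grows as $\ln(1/\alpha)$, whereas the linear threshold grows as $1/\alpha$. The stripes are spectrally stable against all two-dimensional perturbations below an explicit period, and zigzag unstable above it. This is proved for all sufficiently strong driving and near the critical point. In the remaining bounded range of driving the same is proved for all slow modes.
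\end{abstract}

\maketitle

\section{Introduction}

Patterns in driven systems are best understood close to a supercritical bifurcation, where amplitude equations apply \cite{CH}. If the bifurcation is subcritical, these equations do not say how far below threshold a pattern survives or whether it is stable.

Ion channels in a fluid membrane are an example. Their currents create lateral voltage gradients, which draw the charged channels together \cite{F88,FK}. A binding-release reaction with the cell skeleton turns the resulting clusters into periodic patterns \cite{FZ}. Related models show oscillatory and secondary instabilities \cite{KK,PZ,LNH}.

Hilt and Zimmermann \cite{HZ} derived amplitude equations for stripes, squares and hexagons in the model of Ref.~\cite{FZ}, and stability diagrams for uniform perturbations of the amplitudes. For a small reaction rate $\beta$ and a density parameter $\alpha\ne1/2$, their cubic coefficient for stripes is negative, approximately $-2(1-2\alpha)^2/(9\sqrt\beta)$. For slow kinetics their diagrams are therefore confined to the vicinity of $\alpha=1/2$. Outside the supercritical range they found strongly anharmonic stripes numerically.

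The picture used below is phase separation with a weakly broken conservation law. Equal-area constructions and interrupted coarsening have been obtained by asymptotic expansion for reaction-diffusion systems \cite{Brauns} and, closest to the present model, for chemotaxis \cite{Weyer}. Periods proportional to $\beta^{-1/3}$ and zigzag boundaries are known from block copolymers and activator-inhibitor systems \cite{OK,Pismen,Muratov}. The reduction of the spectrum to interface displacements follows an idea of Refs.~\cite{NF,RW}. In these rigorous works a single interface is governed by a scalar or variational problem. Here it is not, and its stability requires a separate proof.

For small $\beta$ we find the following. (a) Stripes exist above an explicit value $\varepsilon_b(\alpha)$ of the control parameter and do not exist below it. (b) Although the mobilities of the dense and dilute regions may differ exponentially, the first slow instability is always the zigzag mode. (c) For strong driving, and also near the critical point, there is no other instability at any wave vector or frequency.

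Section~\ref{model} introduces the equations. The threshold is given in Sec.~\ref{onset} and the stability analysis in Sec.~\ref{stab}. Section~\ref{concl} discusses the scope of the results. The longer proofs are in the appendices.

\section{Model system}
\label{model}

\subsection{Basic equations}

The relative channel density $N$ and the reduced voltage $V$ obey
\begin{subequations}
\label{basic}
\begin{align}
\partial_tN&=\nabla^2N+\nabla\cdot[(1+N)\nabla V]-\beta N,\\
0&=(\nabla^2-1)V-\alpha(1-\alpha)\varepsilon N-\alpha NV,
\end{align}
\end{subequations}
with $0<\alpha<1$ and $\beta,\varepsilon>0$. These are the scaled equations of Ref.~\cite{HZ} with excluded volume parameter $g=0$. The homogeneous state becomes linearly unstable at
\begin{equation}
\varepsilon_c=\frac{(1+\sqrt\beta)^2}{\alpha(1-\alpha)} .
\end{equation}

\subsection{Scaled equations}

We multiply lengths by $\sqrt{1-\alpha}$ and time by $1-\alpha$, and put
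\[
\bar\rho=\frac{\alpha}{1-\alpha},\quad \rho=\bar\rho(1+N)>0,\quad W=V+(1-\alpha)\varepsilon,\quad
\mu=\ln\rho+W,\quad \delta^3=\frac{\beta}{1-\alpha}.
\]
Equations~(\ref{basic}) become
\begin{equation}
\label{scaled}
\partial_t\rho=\nabla\cdot(\rho\nabla\mu)-\delta^3(\rho-\bar\rho),\qquad
\nabla^2W=f\equiv(1+\rho)W-\varepsilon .
\end{equation}
With $\rho=e^{\mu-W}$ we regard $f$ as a function of $W$ and $\mu$, so that $f_W=1+\rho-\rho W$. Primes denote $x$ derivatives. The letters $C$ and $c_0$ denote positive constants independent of the limit being taken, and $a\asymp b$ means $c_0b\le a\le Cb$.

\section{The onset of large-amplitude stripes}
\label{onset}

\subsection{Coexisting phases}

We first need the conserved limit $\delta=0$. Its study goes back to Refs.~\cite{F88,FK}, and no novelty is claimed for the equal-area construction. For constant $\mu$, the variable $\zeta=-\ln\rho$ obeys
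\begin{equation}
\label{fast}
\zeta''=(1+\rho)[\mu-\mu_h(\rho)],\qquad \mu_h(\rho)=\ln\rho+\frac{\varepsilon}{1+\rho}.
\end{equation}
At a constant solution $f_W=\rho(1+\rho)\,d\mu_h/d\rho$. For $\varepsilon\le4$ the function $\mu_h$ is increasing. For $\varepsilon>4$ it decreases exactly on the spinodal interval $(1+\rho)^2<\varepsilon\rho$. A front connects the outer roots $\rho_1>\rho_2$ of $\mu_h=\mu$ if
\begin{equation}
\label{maxwell}
\int_{\rho_2}^{\rho_1}(1+\rho)[\mu-\mu_h(\rho)]\,\frac{d\rho}{\rho}=0 .
\end{equation}
The integral increases strictly with $\mu$ and changes sign, so this fixes one value $\mu_*$. The front $W_*(x)$ rises from $W_1$ in the dense phase to $W_2$ in the dilute phase, where $W_i=\varepsilon/(1+\rho_i)$. Since $f_W>0$ in both phases, its slope $s=W_*'>0$ decays exponentially.

Put $w=W-W_1$ and $D=2d=W_2-W_1=\ln(\rho_1/\rho_2)$. Along the front
\begin{equation}
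\label{profile}
f=\rho_1e^{-w}(W_1+w)+w-\rho_1W_1,\qquad s^2=2\int_0^wf\,dw .
\end{equation}
The conditions $f=s=0$ at $w=D$ read
\[
\rho_1W_1(1-e^{-D})=D(1+\rho_2),\qquad \rho_1W_1D=\rho_1-\rho_2+D+D^2/2 .
\]
With $\rho_1=e^D\rho_2$ they are linear in $\rho_2$ and $\rho_1W_1$, and give
\begin{equation}
\label{binodal}
\rho_{1,2}=e^{\pm d}\,\frac{d\,(d\cosh d-\sinh d)}{\sinh^2d-d^2},\qquad
\varepsilon=2d\,\frac{(1+\rho_1)(1+\rho_2)}{\rho_1-\rho_2}.
\end{equation}

Differentiating Eq.~(\ref{maxwell}) shows that $d\mu_*/d\varepsilon$ lies strictly between $1/(1+\rho_1)$ and $1/(1+\rho_2)$. Differentiating $\mu_h(\rho_i)=\mu_*$ then shows that $\rho_1$ increases and $\rho_2$ decreases with $\varepsilon$. Both start from $1$ at the critical point $\varepsilon=4$, and they enclose the spinodal interval. Hence there is a unique $\varepsilon_b(\alpha)\ge4$ such that $\rho_2<\bar\rho<\rho_1$ exactly for $\varepsilon>\varepsilon_b$.

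For large $d$ one has $\varepsilon=2d+O(1/d)$, $\rho_1\sim\varepsilon^2/2$ and $\rho_2\sim\varepsilon^2e^{-\varepsilon}/2$. Therefore
\begin{equation}
\label{asym}
\varepsilon_b=\ln\frac1\alpha+2\ln\ln\frac1\alpha-\ln2+o(1)\quad(\alpha\to0),\qquad
\varepsilon_b\sim\sqrt{\frac{2}{1-\alpha}}\quad(\alpha\to1).
\end{equation}

\subsection{The nonlinear threshold}

For $\varepsilon>\varepsilon_b$ let $\Delta\rho=\rho_1-\rho_2$ and $\phi=(\bar\rho-\rho_2)/\Delta\rho$.

\medskip
\noindent{\bf Result 1.} {\it Fix $\alpha$ and $\varepsilon$.

(a) If $\varepsilon<\varepsilon_b(\alpha)$ and $\beta$ is small enough, there is no stationary stripe pattern of any period or amplitude.

(b) Let $\varepsilon>\varepsilon_b(\alpha)$ and $\ell>0$. For all small enough $\beta$ there is a reflection symmetric stationary stripe pattern of period $L=\ell/\delta$. It consists of a dense and a dilute plateau, of widths $\phi L+O(1)$ and $(1-\phi)L+O(1)$. On the half period around an interface, with $x$ measured from the interface towards the dilute side,}
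\begin{equation}
\label{est}
|W-W_*|+|W'-s|+|\mu-\mu_*|\le C\delta^2(1+|x|),\qquad
|\rho\mu'-\delta^2J|\le C\delta^3(1+|x|),
\end{equation}
{\it where $J=\Delta\rho\,\phi(1-\phi)\ell/2$.}
\medskip

The proof is in App.~\ref{appA}. In the units of Eqs.~(\ref{basic}) the period is $\ell(1-\alpha)^{-1/6}\beta^{-1/3}$. As an example, $d=4$ and $\bar\rho=\rho_2$ give $\alpha\approx0.0082$ and $\varepsilon_b\approx8.4$, whereas $\varepsilon_c>123$.

\section{Linear stability analysis}
\label{stab}

\subsection{The stability boundary}

We perturb $\mu$ by $U(x)e^{\lambda t+iky}$ and $W$ by $-Y(x)e^{\lambda t+iky}$. The density changes by $\rho(U+Y)$, and
\begin{subequations}
\label{lin}
\begin{align}
G&=\rho U'+\rho\mu'(U+Y),\qquad G'=k^2\rho U+(\lambda+\delta^3)\rho(U+Y),\label{lina}\\
(\Lop+k^2)Y&=\rho WU,\qquad \Lop=-\partial_x^2+f_W .\label{linb}
\end{align}
\end{subequations}
The spectrum on the plane consists of the eigenvalues for Bloch functions, $(U,Y)(x+L)=e^{i\theta}(U,Y)(x)$, with real $k$ and $|\theta|\le\pi$. Perturbations towards squares and hexagons are included. The translation $(U,Y)=(\mu',-W')$ has $\lambda=k=\theta=0$. We define
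\begin{equation}
\label{lz}
\sigma=\frac{\int s\,dW}{\int\rho W\,dW},\qquad
\ell_z^3=\frac{24\,\sigma}{\Delta\rho\,\phi(1-\phi)}\left(\frac{\rho_1}{\phi}+\frac{\rho_2}{1-\phi}\right),
\end{equation}
where the integrals run along the front from $W_1$ to $W_2$.

\medskip
\noindent{\bf Result 2.} {\it Fix $\alpha$, $\varepsilon>\varepsilon_b(\alpha)$ and $\ell$. For small enough $\beta$ the stripes of Result~1 have the following properties.

(a) If $\ell>\ell_z$, they are zigzag unstable.

(b) If $\ell<\ell_z$, the translation is the only mode with $\re\lambda\ge0$ and $|\lambda|\le r$, for some $r>0$ independent of $\beta$.

(c) There are absolute constants $4<\varepsilon_0\le\varepsilon_1<\infty$ with the following property. If $\ell<\ell_z$, and $\varepsilon<\varepsilon_0$ or $\varepsilon>\varepsilon_1$, the translation is the only mode with $\re\lambda\ge0$.}
\medskip

For (b) and (c) it suffices to exclude sequences of other modes with $\re\lambda\ge0$ and $\delta\to0$. We treat first those with $(\lambda,k)\to0$ and then the rest.

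\subsection{Slow modes}

Put $\Lambda=\lambda/\delta^3$, $K=k/\delta$ and $X=\delta x$. Two facts are proved in App.~\ref{appB}. First, $\Lambda$ and $K$ remain bounded along any such sequence with $(\lambda,k)\to0$. Second, for bounded $\Lambda$ and $K$ the eigenvalues are the zeros of a determinant analytic in $(\Lambda,K^2,\theta)$. It converges locally uniformly to the determinant of the problem
\begin{equation}
\label{sharp}
\partial_X^2U=K^2U,\qquad U|_i=\left(\sigma K^2-\frac{J}{\rho_i}\right)b,\qquad
[\rho\,\partial_nU]=(\Lambda+1)\Delta\rho\,b .
\end{equation}
The first equation holds in alternating layers of density $\rho_i$ and widths $\ell_1=\phi\ell$ and $\ell_2=(1-\phi)\ell$. The other two hold at each interface. Here $b$ is the scaled displacement of the interface, $U|_i$ is the value on the side of phase $i$, $n$ points into the dilute phase, and $[\,\cdot\,]$ is the dilute minus the dense value.

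Solving for $U$ in each layer leaves a Hermitian $2\times2$ problem for the two displacements. With $P_i=J-\sigma\rho_iK^2$, its eigenvalues are given by
\begin{equation}
\label{disp}
\Delta\rho\,(\Lambda_\pm+1)=K\sum_{i=1}^2P_i\coth K\ell_i
\pm K\left|\frac{P_1}{\sinh K\ell_1}+\frac{e^{i\theta}P_2}{\sinh K\ell_2}\right| ,
\end{equation}
where we take $K\ge0$. Note that $\Delta\rho=2J(1/\ell_1+1/\ell_2)$. At $K=0$ one finds $2\Lambda_\pm=-1\pm|1-\phi+\phi e^{i\theta}|$. Both values are negative, except for the simple root $\Lambda_+=0$ at $\theta=0$. Near this point
\begin{equation}
\label{phase}
\Lambda_+=-D_\perp K^2-\tfrac14\phi(1-\phi)\theta^2+\dots,\qquad
D_\perp=\frac{\phi(1-\phi)\ell^2}{12}\left(\frac{\ell_z^3}{\ell^3}-1\right).
\end{equation}

\paragraph{No instability precedes the zigzag mode.}
Let $D_\perp>0$, $K>0$ and $z_i=K\ell_i/2$. The triangle inequality gives $\Delta\rho\,\Lambda_+\le\Theta_1+\Theta_2$, where
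\[
\Theta_i=\frac2{\ell_i}\times\begin{cases}P_iz_i\coth z_i-J,&P_i\ge0,\\ P_iz_i\tanh z_i-J,&P_i<0.\end{cases}
\]
We compare these with $\Xi_i=(2/\ell_i)(Jz_i^2/3+P_i-J)$, whose sum is $-\Delta\rho D_\perp K^2<0$. If $P_i\ge0$, then $\Theta_i\le\Xi_i$, because $z\coth z\le1+z^2/3$ and $P_i\le J$. If both $P_i$ are negative, so are both $\Theta_i$.

Since $P_1<P_2$, only the case $P_1<0\le P_2$ remains. It is caused by the unequal mobilities and corresponds to staggered beading of the dense stripes. From $z\coth z\le1+z$ we get $\Theta_2\le JK$, and hence
\[
\Theta_1+\Theta_2\le\frac2{\ell_1}\left[J(z_1-1)-|P_1|z_1\tanh z_1\right].
\]
This is negative if $z_1\le1$. It is also negative if $|P_1|\ge J$, since $z(1-\tanh z)<1$. Otherwise $z_1>1$ and $|P_1|<J$, and then
\[
\Theta_1-\Xi_1=\frac2{\ell_1}\left[|P_1|(1-z_1\tanh z_1)-Jz_1^2/3\right]<0,
\]
because $1-\tanh1<1/3$. Thus $\Lambda_+<0$ in every case.

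\paragraph{Persistence for $\delta>0$.}
For $\ell<\ell_z$, convergence of the determinants now excludes zeros with $\re\Lambda\ge0$ outside any fixed neighborhood of $\Lambda=K=\theta=0$. Near that point there is, for any $\ell$, a single root $\Lambda_\delta(K^2,\theta)$. It is analytic and converges to $\Lambda_+$ with all derivatives. It vanishes at the origin by translation symmetry and is even in $\theta$ by reflection symmetry.

Hence $\Lambda_\delta=-a_\delta K^2-b_\delta\theta^2$, with analytic coefficients that converge uniformly and whose limits at the origin are those of Eq.~(\ref{phase}). For $\ell<\ell_z$ this gives $\re\Lambda_\delta<0$ in a punctured neighborhood independent of $\delta$. For $\ell>\ell_z$ it gives growth at $\theta=0$ and small $K$, which proves part (a).

\subsection{Fast modes}

The density perturbation $\nu=\rho(U+Y)$ satisfies
\[
(\lambda+\delta^3)\nu=\nabla^2\nu+\nabla\cdot(\nu\nabla W-\rho\nabla Y),\qquad(1+\rho-\nabla^2)Y=W\nu .
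\]
In $L^2$ norms over a period, this gives $\|\nabla Y\|\le C\|\nu\|$ and $(\lambda+\delta^3)\|\nu\|^2+\|\nabla\nu\|^2=O(\|\nu\|\,\|\nabla\nu\|)$. Thus $\re\lambda\ge0$ implies $|\lambda|+k^2\le C$, and we may assume that $(\lambda,k)$ has a nonzero limit.

Normalize $\max(|U|+|Y|)=1$ and shift the maximum to the origin. A subsequence converges locally to a bounded nonzero solution of Eqs.~(\ref{lin}) with $\delta=0$, on either a uniform phase or the front. In a uniform phase, a wave of total wave number $\kappa$ has
\[
\lambda=-\kappa^2\,\frac{\kappa^2+f_W}{\kappa^2+1+\rho},\qquad f_W>0 .
\]
So there is no bounded solution there, and a bounded solution on the front decays exponentially. With $Y=s\xi$ and $\Lop s=0$, such a solution obeys
\begin{subequations}
\label{front}
\begin{align}
(\rho U')'&=(\lambda+k^2)\rho U+\lambda\rho s\xi,\label{fronta}\\
-(s^2\xi')'+k^2s^2\xi&=\rho WsU.\label{frontb}
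\end{align}
\end{subequations}
For $\lambda=0$ and $k\ne0$, multiplication by $U^*$ and $\xi^*$ gives $U=0$ and then $\xi=0$. This completes part (b).

The factor $W$ in Eq.~(\ref{frontb}) makes the coupling unsymmetric, and for strong driving it varies by a factor of about $\varepsilon^2/2$ across the front. Oscillatory instabilities are therefore conceivable. Appendix~\ref{appC} shows that, for $\varepsilon$ near $4$ and for all large $\varepsilon$, Eqs.~(\ref{front}) have no nonzero decaying solution with $\re\lambda\ge0$ and $(\lambda,k)\ne0$. These equations do not contain $\alpha$, $\beta$ or $\ell$, so part (c) follows.

\section{Discussion and conclusion}
\label{concl}

For slow kinetics the threshold for stripes is $\varepsilon_b(\alpha)$. If $\alpha$ is close enough to $0$ or $1$, then $\varepsilon_b>\varepsilon_1$. For every $\varepsilon>\varepsilon_b$, spectrally stable stripes then exist at small $\beta$, and for $\varepsilon<\varepsilon_b$ there are no stripes at all. By Eq.~(\ref{asym}), stable stripes and the stable homogeneous state coexist at small $\alpha$ from $\varepsilon\approx\ln(1/\alpha)$ up to $\varepsilon\approx1/\alpha$. For every $\alpha$, stable stripes also exist arbitrarily far above the linear threshold. Neither regime is accessible to the amplitude equations of Ref.~\cite{HZ}.

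The results have the following limits. How small $\beta$ must be depends on $\alpha$, $\varepsilon$ and $\ell$, and the constants $\varepsilon_0$ and $\varepsilon_1$ have not been evaluated. For $\varepsilon_0\le\varepsilon\le\varepsilon_1$, a fast instability of the single front has not been excluded. Stability is meant in the spectral sense. Excluded volume, and hexagonal or square states of large amplitude, have not been treated. In particular, Result~1(a) concerns stripes only.

\appendix

\section{Existence and nonexistence of stripes}
\label{appA}

\subsection{Below the threshold}

Consider periodic stationary solutions with $\delta\to0$. The maximum principle gives $0<W<\varepsilon$. At a maximum of $\mu$ one has $\rho\le\bar\rho$, and at a minimum $\rho\ge\bar\rho$. Hence $\mu$ and $\ln\rho$ are uniformly bounded. Since $(\rho\mu')'=O(\delta^3)$, it follows that $\mu'\to0$ uniformly. Any sequence of translates therefore has a subsequence converging locally to a bounded solution of Eq.~(\ref{fast}).

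Such a solution stays between the smallest and the largest root of $\mu_h=\mu$, because $\zeta''$ points outwards beyond them. For $\varepsilon\le4$ it is thus constant.

For $\varepsilon>4$ and $\mu<\mu_*$, it is constant if it takes a value $\rho(x_0)<\rho_2$. This is clear if $\rho(x_0)$ is the smallest root. Otherwise $\zeta''<0$ for $\rho(x_0)\le\rho\le\rho_2$, so in one direction the solution reaches $\rho_2$ with nonzero slope. Beyond this point $\zeta'^2/2$ has gained
\[
\int_{\rho_2}^{\rho}(1+\rho)(\mu_h-\mu)\frac{d\rho}\rho\ \ge\ \int_{\rho_2}^{\rho}(1+\rho)(\mu_h-\mu_*)\frac{d\rho}\rho\ \ge\ 0,
\]
by Eq.~(\ref{maxwell}). The solution would therefore be unbounded.

Let $\bar\rho<\rho_2$, where $\rho_2=\mu_*=\infty$ for $\varepsilon\le4$. The case $\bar\rho>\rho_1$ follows by exchanging maxima and minima. In the limit taken around the maximum of $\mu$, the smallest root is at most $\bar\rho$. Hence $\limsup\max\mu\le\mu_h(\bar\rho)<\mu_*$.

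The mean of $\rho$ is $\bar\rho$. If $\max\rho$ did not tend to $\bar\rho$, a fixed value $\hat\rho\in(\bar\rho,\rho_2)$ would be attained along a subsequence. The limit around that point would be constant, with $\mu=\mu_h(\hat\rho)>\mu_h(\bar\rho)$, which is impossible. So all limits are constant and have $\rho\le\bar\rho$. The one around the minimum of $\mu$ has $\rho=\bar\rho$. Thus the solutions converge uniformly to the homogeneous state, at which $f_W>0$.

Let $m$ and $v$ be the deviations of $\mu$ and $W$ from this state. With coefficients evaluated there,
\[
\Lop v=-\bar\rho Wm+o(|m|+|v|),\qquad \rho-\bar\rho=\bar\rho(m-v)+o(|m|+|v|).
\]
Since $\Lop\ge f_W>0$, we obtain $\int(\rho-\bar\rho)m\ge(\bar\rho-o(1))\int m^2$ over a period. Stationarity gives $\delta^3\int(\rho-\bar\rho)m=-\int\rho m'^2$. Hence $m=0$ and $\rho=\bar\rho$, which proves Result~1(a).

\subsection{Above the threshold}

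We work on $[-a_1,a_2]$ with $a_1+a_2=L/2$ and $\phi L/4\le a_1\le(1+\phi)L/4$, and use the norm $\|v\|=\sup|v|/(1+|x|)$. A subscript $*$ refers to the front. The linear problem
\begin{equation}
\label{border}
\Lop_*v+c\rho_*W_*=h,\qquad v(0)=0,\qquad v'=h_\pm\ \text{at the ends},
\end{equation}
has a unique solution $(v,c)$ for large $L$, and
\[
\|v\|+\|v'\|+|c|\le C(\|h\|+|h_+|+|h_-|).
\]

To see this, note that $f_W\ge c_0$ outside a fixed interval. Comparison with multiples of $1+|x|$ bounds $\|v\|$ by the data, $|c|$ and the values of $v$ on that interval. If the estimate failed, a normalized sequence would converge to a nonzero solution $(v,c)$ of the homogeneous problem on the line, with at most linear growth. Multiplication by $s$ gives $c=0$. Then $v\propto s$, and $v(0)=0$ gives a contradiction. Existence follows from Fredholm's alternative.

Now put $W=W_*+v$ and $\mu=\mu_*+c+m$, where
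\begin{equation}
\label{meq}
m(x)=\delta^3\int_0^x\frac{dx'}{\rho(x')}\int_{-a_1}^{x'}(\rho-\bar\rho)\,dx'' .
\end{equation}
The equation $W''=f$, with $W'=0$ at the ends, has the form (\ref{border}). The $h_\pm$ are exponentially small, and $h=-\rho_*W_*m+R$ with $R$ of second order in $(v,c,m)$.

On a ball $\|v\|+|c|+\|m\|\le C_1\delta^2$ all corrections are uniformly $O(\delta)$. There $\|R\|=O(\delta^3)$, and the right side of Eq.~(\ref{meq}) has norm at most $C\delta^2$, with $C$ independent of $C_1$ for small $\delta$. Both have Lipschitz constants $O(\delta)$. Updating first $m$ and then $(v,c)$ is therefore a contraction for large $C_1$ and small $\delta$. Its fixed point depends continuously on $a_1$.

The flux $\rho\mu'$ vanishes at $-a_1$. At $a_2$ it equals $\delta^3[\Delta\rho\,(a_1-\phi L/2)+O(1)]$, which vanishes for some $a_1=\phi L/2+O(1)$. Reflection at the ends gives the periodic solution. The bounds (\ref{est}) follow from the size of the ball and from Eq.~(\ref{meq}).

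\section{Reduction of the slow spectrum}
\label{appB}

\subsection{Interface conditions}

Let $p=|k|+|\lambda|^{1/2}+\delta\to0$. Let $s_1$ and $s_2$ be copies of $s$, placed and oriented at the two interfaces $x_1,x_2$ of a period and summed over their images with Bloch phases. Every Bloch function can be written as
\[
Y=\xi_1s_1+\xi_2s_2+Z,\qquad Z(x_j)=0 .
\]
We temporarily add $c_1s_1+c_2s_2$ to the right side of Eq.~(\ref{linb}). For given $U$ and $\xi=(\xi_1,\xi_2)$, this is a problem for $(Z,c_1,c_2)$ of the type (\ref{border}). By the same argument it is uniformly solvable in the maximum norm. Equation~(\ref{est}) shows that $(\Lop+k^2)s_j$ is $O(k^2+\delta^2)$ and exponentially localized. Thus
\[
\max|Z|\le CM,\qquad M=\max|U|+(k^2+\delta^2)|\xi| .
\]

Differentiating $W''=f$ gives $\Lop W'=-\rho W\mu'$. On a half period, Eq.~(\ref{est}) therefore yields
\[
\int s\Lop s\,dx=\int s\Lop W'\,dx+O(\delta^4)=-\delta^2J\int W\,dW+O(\delta^3).
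\]
With $S=\int s\,dW$, multiplication of the modified Eq.~(\ref{linb}) by $s$ gives
\begin{equation}
\label{solv}
\left(k^2S-\delta^2J\int W\,dW\right)\xi_j=\int\rho WsU\,dx+c_jS+o(M).
\end{equation}

Equation~(\ref{lina}) reads
\begin{equation}
\label{first}
U'=\frac G\rho-\mu'\sum_j\xi_js_j+O(\delta^2M),\qquad
G'=(\lambda+\delta^3)\rho\sum_j\xi_js_j+O(p^2M).
\end{equation}
Take an interval of length $c_0/p$ at distance at least $c_0/p$ from the interfaces, with $c_0$ small. The first equation shows that the integral of $G/\rho$ over it is $O(M)$. The second shows that $G$ varies there by $O(pM)+o(|\lambda+\delta^3||\xi|)$. So $G$ itself is of this order there. Across interface $j$, it changes by $(\lambda+\delta^3)\xi_j\Delta\rho$, up to an error of the same order. It follows that
\[
|\lambda+\delta^3||\xi|+\max|G|\le CpM .
\]

Since $(1/\rho_*)'=s/\rho_*$, the first of Eqs.~(\ref{first}) now shows that $U+\delta^2J\xi_j/\rho_*$ equals a constant $\hat U_j$ near interface $j$, up to $O(pM(1+|x|))$. On inserting this in Eq.~(\ref{solv}), the terms containing $J$ cancel:
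\begin{equation}
\label{GT}
\hat U_j=\sigma(k^2\xi_j-c_j)+o(M).
\end{equation}
Inside a plateau $U$ varies slowly, so $Z=\rho WU/f_W+o(M)$ there.

For an eigenfunction, $c_j=0$. Normalize $M=1$ and put $X=px$. By Eqs.~(\ref{first}), $U$ and $G/p$ converge along a subsequence away from the interfaces, and the limit satisfies
\begin{equation}
\label{limit}
\partial_X^2U=(\hat K^2+\chi_i\Omega)U,\qquad U|_i=\sigma u-\frac{Jb}{\rho_i},\qquad[\rho\,\partial_nU]=\Delta\rho\,v .
\end{equation}
Here $\chi_i=(1+\rho_i)/f_W>0$ in phase $i$. The quantities $\hat K$, $\Omega$, $u$, $b$ and $v$ are the limits of $k/p$, $\lambda/p^2$, $k^2\xi_j$, $\delta^2\xi_j$ and $(\lambda+\delta^3)\xi_j/p$.

\subsection{Exclusion of intermediate scales}

Suppose that $\re\lambda\ge0$ and $|\Lambda|+|K|\to\infty$. By complex conjugation we may take $\lambda$ in the closed first quadrant.

First, $b=0$. If $|k|/\delta\to\infty$, this follows from $k^2|\xi|\le1$. Otherwise $k=O(\delta)$ and $|\lambda|/\delta^3\to\infty$, so that $\delta^2|\xi|\le C\delta^2p/|\lambda|\to0$.

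If $pL$ stays bounded, the limit is a Bloch problem. If $pL\to\infty$, it has at most one interface and $(\hat K,\Omega)\ne0$, so that $U$ decays exponentially. Integration over a period or over the line gives
\[
\int\rho\left[|\partial_XU|^2+(\hat K^2+\chi\Omega)|U|^2\right]dX+\sigma\Delta\rho\sum vu^*=0 .
\]
Since $vu^*=\lim(\lambda+\delta^3)k^2|\xi_j|^2/p$, all terms lie in the first quadrant, and each must vanish. So $U$ is constant, and it is zero unless $\hat K=\Omega=0$. In that case $k/\delta\to0$ and $|u|\le|b|=0$, so again $U=0$.

This holds for any choice of origin. Hence $U$, $k^2\xi$ and $\delta^2\xi$ tend to zero uniformly, which contradicts $M=1$.

\subsection{The determinant}

Let $\Lambda$ and $K$ be bounded, and use $X=\delta x$. Prescribe four numbers: $\delta^2\xi_1$, $\delta^2\xi_2$, and the values of $U$ and $G/\delta$ at the center of a plateau. We solve Eq.~(\ref{lina}) over one period, with $Z$ determined as above from the Bloch extension of $U$.

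In the equations for $\partial_XU$ and $\partial_X(G/\delta)$, the terms containing $U+Z$ carry a factor $O(\delta)$. Those containing $\xi_js_j$ have integrals $O(\delta^2|\xi|)$. The system is thus a small perturbation of a Volterra equation and has a unique, uniformly bounded solution.

This solution is analytic in $(\Lambda,K^2,\theta)$ on bounded complex sets. Indeed, after the factor $e^{i\theta x/L}$ is removed, $k^2$ and $\theta$ enter the operator for $Z$ as analytic perturbations of order $\delta$.

The solution is an eigenfunction exactly when $U$ and $G/\delta$ satisfy the Bloch condition and $c_1=c_2=0$. These four linear conditions define the determinant. By Eqs.~(\ref{first}) and (\ref{GT}), they converge to the conditions of problem (\ref{sharp}). Boundedness and analyticity make the convergence locally uniform. For real $K$ the Dirichlet problems in the layers are uniquely solvable and independent of $\Lambda$. The limit determinant is therefore a nonzero multiple of $(\Lambda-\Lambda_+)(\Lambda-\Lambda_-)$.

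\section{Stability of a single front}
\label{appC}

\subsection{A weighted identity}

Suppose that Eqs.~(\ref{front}) have a nonzero solution with $U$ and $s\xi$ decaying exponentially, $\lambda$ in the closed first quadrant, and $q=|\lambda+k^2|^{1/2}>0$. Integrals are over $x$ unless stated otherwise. For a positive weight $\omega$ put
\[
A=\int\omega\rho|U'|^2,\quad B=\int\omega\rho|U|^2,\quad Q=\int s^2(|\xi'|^2+k^2|\xi|^2),\quad \En=A+q^2B+|\lambda|Q .
\]
Then $\En>0$, since $U=0$ would imply $\xi=0$. Equation~(\ref{frontb}) gives $\int\rho Ws\xi U^*=Q$. Multiplying Eq.~(\ref{fronta}) by $\omega U^*$ therefore yields
\begin{equation}
\label{ident}
A+(\lambda+k^2)B+\lambda Q=-\int\omega'\rho U'U^*-\lambda\int(\omega-W)\rho s\xi U^* .
\end{equation}
The left side has modulus at least $\En/\sqrt2$. For $\omega=W$, the right side has modulus at most $\sup(s/W)\sqrt{AB}$, and $2q\sqrt{AB}\le\En$. Hence
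\begin{equation}
\label{apriori}
q\le\sup(s/W).
\end{equation}

We shall use the weighted Hardy inequality \cite{Muck}. For $h\ge0$ and $\xi_0=\xi(0)$,
\begin{equation}
\label{hardy}
\int_0^\infty h|\xi-\xi_0|^2\le4\sup_{x>0}\left(\int_x^\infty h\int_0^xs^{-2}\right)\int_0^\infty s^2|\xi'|^2 ,
\end{equation}
and likewise for $x<0$. The supremum is evaluated with $dx=dw/s$.

\subsection{Near the critical point}

As $\varepsilon\to4$ we have $D\to0$, $\rho\to1$ and $W\to2$. As a function of $w$, $s^2$ has double zeros at $0$ and $D$, and its fourth derivative is $2\rho(3-W)\to2$. Hence $s\asymp w(D-w)$, and $q\le CD^2$ by Eq.~(\ref{apriori}).

Take $\omega=W$ and put the origin at $w=D/2$. Inequality (\ref{hardy}) gives $\int s^2|\xi-\xi_0|^2\le CQ/D^2$. With $l=D/q\ge c_0/D$, Eq.~(\ref{fronta}) then reads
\[
(\rho U')'=\lambda\xi_0\rho s+F,\qquad\|F\|_{L^2}\le C\sqrt{\En}/l .
\]
Every interval of length $l$ contains a point where $|\rho U'|\le C\sqrt{\En/l}$. Integrating between such points in $[-2l,-l]$ and $[l,2l]$ gives $D|\lambda\xi_0|\le C\sqrt{\En/l}$. It follows that $\sup|\rho U'|\le C\sqrt{\En/l}$.

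Also $\sup|U|^2\le C\En/q$ and $\int\omega'=D$. The right side of Eq.~(\ref{ident}) is thus at most $C\sqrt D\,\En$ in modulus, which is a contradiction for small $D$.

\subsection{Strong driving}

\paragraph{The profile.}
Multiply $x$ by $\sqrt{\rho_1}$, and divide $\rho$, $\lambda$ and $k^2$ by $\rho_1$. Equations~(\ref{front}) keep their form. Now $\rho=e^{-w}$ and
\[
s^2=2\int_0^w\left[e^{-w}W-\frac{\varepsilon-W}{\rho_1}\right]dw\le W^2,
\]
so that $q\le1$. As $\varepsilon\to\infty$, both $W_1$ and $\varepsilon/\rho_1$ tend to zero. Thus
\begin{equation}
\label{slim}
s\to\sqrt{2[1-(1+w)e^{-w}]}
\end{equation}
in $C^1$ on bounded intervals of $w$, including $w=0$.

Uniformly in large $\varepsilon$, we have $s\asymp w$ on $[0,1]$ and $s\asymp(D-w)/D$ on $[1,D]$. The first relation follows from Eq.~(\ref{slim}). For the upper bound in the second, $\rho W$ decreases for $W\ge1$. Hence $f\ge-(D-w)$ and $s^2\le(D-w)^2/\rho_1$, with $\rho_1\sim D^2/2$. The lower bound follows from concavity of $s(w)$. Indeed, $s^3s_{ww}$ vanishes at both ends, and its derivative $s^2(s^2)_{www}/2$ has the sign of $W-2$.

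Put the origin at $w=1$ and apply Eq.~(\ref{hardy}) with $h=\rho^{1/2}s^2$. The product of integrals is at most $C$ for $w\le1$, $Cwe^{-w/2}$ for $1\le w\le D/2$, and $CD^2e^{-D/4}$ beyond. Therefore
\begin{equation}
\label{poinc}
\int\rho^{1/2}s^2|\xi-\xi_0|^2\le CQ .
\end{equation}

\paragraph{Choice of the weight.}
Fix a large $T$ and let $x_T$ be the point where $w=T$. Below, the constants are independent of $T$, and $\varepsilon$ is large depending on $T$. Choose $\omega=1+W$ for $x\le x_T$, and continue it as a constant for $x>x_T$.

For $x<x_T$ the two integrands on the right of Eq.~(\ref{ident}) combine to $sU^*j$, where
\[
j=\rho(U'+\lambda\xi),\qquad j'=(\lambda+k^2)\rho U+\lambda\rho\xi' .
\]
The weight is chosen so that $\xi$ enters $j'$ only through $\xi'$. Define
\[
I=\int_x^{x_T}\rho U,\quad H=\int_x^{x_T}\rho\xi',\quad Z_1=\int_{-\infty}^{x_T}sU^*I,\quad Z_2=\int_{-\infty}^{x_T}sU^*H .
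\]
Then Eq.~(\ref{ident}) becomes
\begin{equation}
\label{main}
\mathcal M\equiv A+(\lambda+k^2)(B-Z_1)+\lambda(Q-Z_2)
=-j(x_T)\int_{-\infty}^{x_T}sU^*-\lambda\int_{x_T}^\infty(\omega-W)\rho s\xi U^* .
\end{equation}

\paragraph{Lower bound for the left side.}
Let $\tau=\tanh(w/2)$, so that $w\ge2\tau$ and $1-e^{-w}=\tau(1+e^{-w})$. The limit profile (\ref{slim}) obeys $ss_w=we^{-w}\ge2\tau e^{-w}$ and $s^2\le2\tau(1-e^{-w})\le4\tau^2$. Hence it satisfies
\begin{equation}
\label{point}
\vartheta\equiv\frac{s}{s+s_w}\le1-e^{-w},\qquad 2s_w+s=\frac{2(1-e^{-w})}{s}\ge1+\rho .
\end{equation}
For the true profile, both bounds hold on $[0,T]$ up to $o(1)$.

In the following two estimates all integrals run over $x<x_T$. Since $\rho U=-I'$ and $(s/\rho)'=s^2/(\vartheta\rho)$, integration by parts gives $\re Z_1=\frac12\int s^2|I|^2/(\vartheta\rho)$. For any angle $\gamma$, completing the square yields
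\begin{equation}
\label{Z1}
\re(e^{i\gamma}Z_1)\le|1+e^{i\gamma}|\int s|U||I|-\re Z_1\le(1+\cos\gamma)\int\vartheta\rho|U|^2 .
\end{equation}
Next expand $\int s^2|\xi'-H|^2\ge0$, use $\rho\xi'=-H'$ and integrate by parts:
\[
Q\ge\int\frac{s^2}{\rho}(2s_w+s-\rho)|H|^2\ge(1-o(1))\int\frac{s^2}\rho|H|^2 .
\]
By the Cauchy--Schwarz inequality,
\begin{equation}
\label{Z2}
|Z_2|\le0.51\left(\int\rho|U|^2+Q\right).
\end{equation}

Let $\psi=\arg\lambda\in[0,\pi/2]$, with $\psi=0$ if $\lambda=0$. Then
\[
e^{-2i\psi/3}\mathcal M=e^{-2i\psi/3}\left[A+k^2(B-Z_1)\right]+|\lambda|e^{i\psi/3}\left[B-Z_1+Q-Z_2\right].
\]
The cosines of the two angles are at least $1/2$ and $\sqrt3/2$, respectively. For $c>0$,
\[
\min_{w\ge0}\left[c(1+w)-(1+c)(1-e^{-w})\right]=c\ln(1+1/c)+c-1 .
\]
This minimum increases with $c$. It exceeds $0.04$ at $c=1/2$ and $0.53$ at $c=\sqrt3/2$.

Now take real parts and use Eqs.~(\ref{point})--(\ref{Z2}). In both brackets the coefficient of $\rho|U|^2$ is at least $0.01$, and the coefficient of $Q$ is at least $0.35$. The subtracted terms are bounded, so the coefficient of $\rho|U|^2$ also exceeds a fixed multiple of $\omega$. Since $q^2\le k^2+|\lambda|$,
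\begin{equation}
\label{lower}
|\mathcal M|\ge c_0\,\En ,
\end{equation}
with $c_0$ independent of $T$.

\paragraph{Upper bound for the right side.}
The function $\rho\omega$ decreases, so $\rho\omega|U|^2\le2\sqrt{AB}\le\En/q$ everywhere. Consequently
\[
\left|\int_{-\infty}^{x_T}sU^*\right|\le C\sqrt{\En/q}\;e^{T/2}T^{-1/2}.
\]
Multiply Eq.~(\ref{fronta}) by $(1-q|x|)_+$ and integrate. With $q\le1$, $|\lambda|\sqrt Q\le q\sqrt\En$ and Eq.~(\ref{poinc}), this gives $|\lambda\xi_0|\le C\sqrt{q\En}$.

Multiplying instead by $(1-q(x-x_T))_+$ and integrating over $x>x_T$, where $\omega\ge T$, gives
\[
|\rho U'(x_T)|\le C\sqrt{q\En}\left(e^{-T/2}T^{-1/2}+e^{-3T/4}\right).
\]
Moreover $|\xi(x_T)-\xi_0|\le C\sqrt{TQ}$. Thus $|j(x_T)|\le C\sqrt{q\En}\,e^{-T/2}T^{-1/2}$, and the first term on the right of Eq.~(\ref{main}) has modulus at most $C\En/T$.

In the second term $|\omega-W|\le w$. Splitting $\xi=\xi_0+(\xi-\xi_0)$ bounds it by
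\[
C\En\int_T^\infty we^{-w/2}dw+C\,Te^{-T/4}|\lambda|\sqrt{QB}\le C\,Te^{-T/4}\En .
\]
Hence $|\mathcal M|\le C\En/T$. Choosing first $T$ and then $\varepsilon$ large contradicts Eq.~(\ref{lower}). This completes the proof of Result~2.

\begin{thebibliography}{99}
\bibitem{CH} M. C. Cross and P. C. Hohenberg, Rev. Mod. Phys. {\bf 65}, 851 (1993).
\bibitem{F88} P. Fromherz, Proc. Natl. Acad. Sci. USA {\bf 85}, 6353 (1988).
\bibitem{FK} P. Fromherz and B. Kaiser, Europhys. Lett. {\bf 15}, 313 (1991).
\bibitem{FZ} P. Fromherz and W. Zimmermann, Phys. Rev. E {\bf 51}, R1659 (1995).
\bibitem{KK} S. C. Kramer and R. Kree, Phys. Rev. E {\bf 65}, 051920 (2002).
\bibitem{PZ} R. Peter and W. Zimmermann, Phys. Rev. E {\bf 74}, 016206 (2006).
\bibitem{LNH} M. Leonetti, J. Nuebler, and F. Hombl\'e, Phys. Rev. Lett. {\bf 96}, 218101 (2006).
\bibitem{HZ} M. Hilt and W. Zimmermann, Phys. Rev. E {\bf 75}, 016202 (2007); arXiv:nlin/0604020.
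\bibitem{Brauns} F. Brauns, H. Weyer, J. Halatek, J. Yoon, and E. Frey, Phys. Rev. Lett. {\bf 126}, 104101 (2021).
\bibitem{Weyer} H. Weyer, D. Muramatsu, and E. Frey, Phys. Rev. Lett. {\bf 135}, 208402 (2025); see also arXiv:2409.20100.
\bibitem{OK} T. Ohta and K. Kawasaki, Macromolecules {\bf 19}, 2621 (1986).
\bibitem{Pismen} L. M. Pismen, J. Chem. Phys. {\bf 101}, 3135 (1994).
\bibitem{Muratov} C. B. Muratov, Phys. Rev. E {\bf 66}, 066108 (2002).
\bibitem{NF} Y. Nishiura and H. Fujii, SIAM J. Math. Anal. {\bf 18}, 1726 (1987).
\bibitem{RW} X. Ren and J. Wei, SIAM J. Math. Anal. {\bf 35}, 1 (2003).
\bibitem{Muck} B. Muckenhoupt, Studia Math. {\bf 44}, 31 (1972).
\end{thebibliography}

\end{document}
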